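# Compatibility fans of graphs are polytopal, but denominator fans of type D need not be

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Manneville and Pilaud that all primal and dual compatibility fans of graphical nested complexes are normal fans of polytopes. We also answer, in the negative, the corresponding question of Ceballos, Santos and Ziegler for cluster algebras of finite type: for every $n\ge16$, type $D_n$ has a seed whose denominator fan is not polytopal. The proofs develop the idea, used by Fu and Geng for the denominator conjecture, of recovering a compatible family from its intersection numbers by local equations.

## 1. Introduction

A complete fan is *polytopal* if it is the normal fan of a polytope.

### Denominator fans

Fix a seed in a cluster algebra of finite type. The denominator vectors of each cluster span a cone, and these cones with their faces form the *denominator fan*. Ceballos, Santos and Ziegler [CSZ] asked whether it is always the normal fan of a generalized associahedron. All previous results were positive. The fan is polytopal for:

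- bipartite seeds, by Chapoton, Fomin and Zelevinsky [CFZ];
- acyclic seeds, by Stella [S];
- all seeds of type $A$, by Santos [CSZ];
- all seeds of types $B$ and $C$, by Manneville and Pilaud [MP, Corollary 55].

The related $\mathbf g$-vector fan is polytopal for every seed of every finite type [HPS].

### Compatibility fans

Let $G$ be a finite graph with vertex set $V$. A *tube* is a nonempty vertex set inducing a connected subgraph. It is *proper* if it is not a connected component of $G$. Two tubes are *compatible* if they are nested, or disjoint and nonadjacent. A *tubing* is a set of pairwise compatible proper tubes.

Write $N(t)$ for the set of vertices outside $t$ adjacent to $t$, and put
$$
(s\,\|\,t)=\begin{cases}-1& s=t,\\ 0& s\subsetneq t,\\ |N(s)\cap t| & s\not\subseteq t.\end{cases}
$$
Given a maximal tubing $T^\circ$, define
$$
\mathbf d(t)=\big((s\,\|\,t)\big)_{s\in T^\circ},\qquad \mathbf d^*(t)=\big((t\,\|\,s)\big)_{s\in T^\circ}.
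$$
Manneville and Pilaud proved that, for either family of vectors, the cones spanned by tubings form a complete simplicial fan realizing the complex of tubings [MP, Theorem 1]. These are the *primal* and *dual compatibility fans* $\mathcal D(G,T^\circ)$ and $\mathcal D^*(G,T^\circ)$.

They conjectured that both fans are always polytopal [MP, Conjecture 53]. They proved this in special cases, notably for paths, cycles and graphs with at most four vertices. I know of no later progress on polytopality in either problem.

### New results

**Theorem A.** *For every graph $G$ and every maximal tubing $T^\circ$, the fans $\mathcal D(G,T^\circ)$ and $\mathcal D^*(G,T^\circ)$ are polytopal.*

Seeds of type $D_n$ correspond to tagged triangulations of a once-punctured $n$-gon [FST]. A *radius* is an arc ending at the puncture. In a triangulation whose radii are all plain, call a radius *flanked* if neither of its two adjacent triangles has a side on the boundary.

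**Theorem B.** *If a triangulation of the once-punctured $n$-gon has at least eight flanked radii, its denominator fan is a complete simplicial fan that is not polytopal. Such triangulations exist for every $n\ge16$.*

For $n=16$, the quiver is an oriented $8$-cycle with an oriented triangle attached along each arrow.

### Method

Fu and Geng [FG, §3] recover a compatible multiset of arcs from its intersection vector one tile at a time. Compatibility forces certain local counts to vanish, and the remaining counts solve a small linear system. Around the puncture, the tiles are coupled through a single unknown, the number of notched ends.

They use this local inversion to prove injectivity. We use it to decide convexity.

- For primal fans, each local unknown is a maximum of linear forms in the coordinates and earlier unknowns. This forces polytopality (§§2–3).
- For dual fans, the transposed equations can be solved one tube at a time, which leads to explicit facet inequalities (§4).
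- In type $D$, the transposed equations around the puncture reduce to one scalar equation. Comparing its roots for different triangulations rules out polytopality (§5).

No computer calculation is used.

## 2. Heights and local recovery

Let $\Sigma$ be a complete simplicial fan in $\mathbb R^n$ with ray generators $\mathbf v(s)$, $s\in S$. We identify cones with subsets of $S$. Let $PL(\Sigma)$ be the space of functions on $\mathbb R^n$ that are linear on each cone. Such a function is the same as an assignment of heights $h:S\to\mathbb R$ to the generators.

For a maximal cone $\sigma$, let $\ell_\sigma$ be the linear form with $\ell_\sigma(\mathbf v(s))=h(s)$ for all $s\in\sigma$. We use the following standard criterion; see [CFZ, Lemma 2.1] and [CLS, §6.1].

**Lemma 1.** *The fan $\Sigma$ is polytopal if and only if some $h$ satisfies*
$$
\ell_\sigma(\mathbf v(s))<h(s)\qquad\text{for all maximal }\sigma\text{ and all }s\notin\sigma. \tag{1}
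$$
*In that case $\Sigma$ is the normal fan of $\{\ell:\ell(\mathbf v(s))\le h(s)\text{ for all }s\}$. It suffices to check (1) when $\{s\}=\sigma'\setminus\sigma$ for a maximal cone $\sigma'$ adjacent to $\sigma$.*

For such an adjacent pair, call $h(s)-\ell_\sigma(\mathbf v(s))$ the *bend* of $h$. Its sign does not change when $\sigma$ and $\sigma'$ are interchanged. Indeed, $\ell_{\sigma'}-\ell_\sigma$ vanishes on their common wall, and the two cones lie on opposite sides of it.

The next lemma connects local inversion to polytopality through the usual lexicographic perturbation of heights.

**Lemma 2.** *Suppose that $F_1,\dots,F_m\in PL(\Sigma)$ span $PL(\Sigma)$. Suppose that each $F_j(d)$ is the maximum of finitely many linear forms in $d,F_1(d),\dots,F_{j-1}(d)$. Then $\Sigma$ is polytopal.*

*Proof.* Fix adjacent maximal cones $\sigma,\sigma'$. The function with height $1$ on $\sigma'\setminus\sigma$ and height $0$ elsewhere has nonzero bend, so some $F_j$ has nonzero bend. Take the least such $j$.

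Each earlier function agrees with a single linear form on $\sigma\cup\sigma'$. Hence $F_j$ agrees on $\sigma\cup\sigma'$ with a maximum of linear forms in $d$, which is convex. Its nonzero bend is therefore positive.

It follows that $\sum_i\varepsilon^iF_i$ has positive bend at this wall for all small $\varepsilon>0$. There are finitely many walls, so Lemma 1 applies. ∎

## 3. Primal compatibility fans

Both fans of a disconnected graph are products of the fans of its components. In §§3–4 we may therefore assume that $G$ is connected and $|V|\ge2$.

We recall the structure of a maximal tubing $T$ [MP, §2.2]. Each $K\in T\cup\{V\}$ has a unique vertex $a$ lying in no smaller member of $T$, called its *root*. The maximal members of $T$ strictly inside $K$, called its *children*, are the components of $K\setminus\{a\}$. Each child $C$ satisfies
$$
a\in N(C)\subseteq N(K)\cup\{a\}. \tag{2}
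$$

Let $D_v$ be the member of $T^\circ\cup\{V\}$ with root $v$. Write $u\le v$ if $u\in D_v$. This makes $V$ a rooted tree whose top vertex $o$ has $D_o=V$. Write $v^+$ for the parent of $v\ne o$. By (2), $N(D_v)$ consists of proper ancestors of $v$. We index coordinates by the vertices $v\neq o$.

Let $\Sigma=\mathcal D(G,T^\circ)$. Every vector $d$ has a unique expression
$$
d=\sum_t w_t\,\mathbf d(t)
$$
with nonnegative weights supported on a tubing $T$. The functions $w_t=w_t(d)$ form a basis of $PL(\Sigma)$. For a tube $A$ and a vertex $v$, put
$$
\mu_A=\sum_{t\supseteq A}w_t,\qquad x_v=\mu_{\{v\}},\qquad m_v=\mu_{D_v}.
$$
These functions lie in $PL(\Sigma)$, and $m_o=0$. The $\mu_A$ span $PL(\Sigma)$, by unitriangularity with respect to inclusion.

We claim that
$$
\mu_A=\min_{v\in A}x_v. \tag{3}
$$
The inequality $\le$ is clear. Among the tubes of $T$ not containing $A$, the maximal ones are pairwise disjoint and nonadjacent, so they cannot cover the connected set $A$. An uncovered vertex $v\in A$ has $x_v=\mu_A$, which proves (3).

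For $u\in N(D_v)$, the set $D_v\cup\{u\}$ is a tube. So (3) gives
$$
e_{uv}:=x_u-\mu_{D_v\cup\{u\}}=\max(0,\;x_u-m_v). \tag{4}
$$
This function also lies in $PL(\Sigma)$. It is the total weight of the tubes that contain $u$ but do not contain $D_v$.

**Lemma 3 (local recovery).** *For $v\ne o$,*
$$
m_v=\max_{\emptyset\ne I\subseteq N(D_v)}\frac{\sum_{u\in I}x_u-d_v}{|I|}. \tag{5}
$$
*For every $v$,*
$$
x_v=m_v+\max\Big(\{0\}\cup\Big\{\,d_c-\sum_{u\in N(D_c)\setminus\{v\}}e_{uv}\ :\ c^+=v\Big\}\Big). \tag{6}
$$

*Proof.* Let $v\neq o$. The definition of the compatibility degree gives
$$
d_v=\sum_{u\in N(D_v)}e_{uv}-w_{D_v}.
$$
The tubes of $T$ strictly containing $D_v$ form a chain of connected sets, so some $u_0\in N(D_v)$ lies in all of them. Thus $x_{u_0}\ge m_v-w_{D_v}$.

If $w_{D_v}=0$, this says that one of the differences $x_u-m_v$ is nonnegative. If $w_{D_v}>0$, compatibility forces every tube of $T$ meeting $N(D_v)$ to contain $D_v$ strictly. All the differences are then negative, and the largest is $-w_{D_v}$. In both cases
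$$
d_v=\varphi_v(m_v),\qquad\text{where}\quad \varphi_v(m)=\max_{\emptyset\ne I\subseteq N(D_v)}\ \sum_{u\in I}(x_u-m).
$$
So $d_v\ge\sum_{u\in I}x_u-|I|m_v$ for every $I$, with equality for some $I$. This proves (5).

Now let $v$ be arbitrary. By (3), $m_v$ is the minimum of $x_v$ and the $m_c$ with $c^+=v$. For each such $c$, the function $\varphi_c$ is decreasing. Using (2) and $x_v\ge m_v$, we obtain
$$
d_c=\varphi_c(m_c)\le\varphi_c(m_v)=(x_v-m_v)+\sum_{u\in N(D_c)\setminus\{v\}}e_{uv},
$$
with equality if $m_c=m_v$. Hence $x_v-m_v$ is at least every term in the maximum in (6). It equals one of them, because either $x_v=m_v$ or some $m_c=m_v$. ∎

*Proof of Theorem A for primal fans.* Go through the vertices with ancestors before descendants. At $v$, list $m_v$, then the $e_{uv}$ for $u\in N(D_v)$, then $x_v$. At the end, list the functions
$$
-\mu_A=\max_{v\in A}(-x_v)
$$
for all proper tubes $A$. By (3)–(6) and $m_o=0$, this list satisfies the hypotheses of Lemma 2. ∎

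## 4. Dual compatibility fans

### 4.1. The local equations

For a tube $t$, let $D_{\rho(t)}$ be the smallest member of $T^\circ\cup\{V\}$ containing $t$. Since $t$ is connected, $\rho(t)\in t$. Thus $\rho(t)$ is the greatest element of $t$. If $t\subseteq K$, then $\rho(t)\le\rho(K)$, with equality exactly when $\rho(K)\in t$.

Put $N^-(t)=N(t)\cap D_{\rho(t)}$. For proper $t$, define
$$
M(t)=\begin{cases}N^-(t)&t\notin T^\circ,\\ \{v^+\}&t=D_v.\end{cases}
$$
In both cases $\emptyset\ne M(t)\subseteq N(t)$.

Suppose that $K$ is a tube, $a\in K$, and $C$ is a component of $K\setminus\{a\}$ with $\rho(C)=\rho(K)$. Then $C\subsetneq D_{\rho(C)}$, so $C\notin T^\circ$ and
$$
a\in M(C)=N^-(C)\subseteq N^-(K)\cup\{a\}. \tag{7}
$$

Every linear form can be written uniquely as $\ell(d)=\sum_{v\ne o}(p_v-p_{v^+})d_v$ with $p_o=0$. In these terms,
$$
\ell(\mathbf d^*(t))=\sum_{u\in M(t)}\big(p_u-p_{\rho(t)}\big). \tag{8}
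$$
For $t=D_v$, this holds because $\mathbf d^*(t)$ is minus the $v$th basis vector. For $t\notin T^\circ$, the left side is
$$
\sum_{u\in N(t)}\ \sum_{v\ge u,\ v\not\ge\rho(t)}(p_v-p_{v^+}).
$$
If $u\in D_{\rho(t)}$, the inner sum telescopes to $p_u-p_{\rho(t)}$. Otherwise $u\in N(D_{\rho(t)})$, so $u>\rho(t)$ and the inner sum is empty. This proves (8).

### 4.2. Explicit heights

Let $j(t)$ be the number of vertices $v\ge\rho(t)$. For a parameter $R>1$, put
$$
L_j=R^{|V|j},\qquad E(t)=L_{j(t)}R^{-|t|},\qquad h(t)=|M(t)|\big(L_{j(t)}-E(t)\big).
$$
Heights exponential in the size of a tube also appear in Devadoss's realization of graph associahedra [D].

**Proposition 4.** *For all sufficiently large $R$, the fan $\mathcal D^*(G,T^\circ)$ is the normal fan of*
$$
\{\ell:\ \ell(\mathbf d^*(t))\le h(t)\text{ for all proper tubes }t\}.
$$

This will complete the proof of Theorem A. Below, $R\to\infty$ and all implied constants depend only on $G$. For a proper tube $t$ we have
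$$
\begin{gathered}
L_{j(t)-1}\le E(t)/R,\qquad E(t)\le L_{j(t)}/R,\\
E(K)\le E(t)/R\quad\text{if }t\subsetneq K\text{ and }\rho(t)=\rho(K).
\end{gathered}\tag{9}
$$

Fix a maximal tubing $T$, and let $p$ represent $\ell_T$. Write
$$
q_t(u)=p_u-p_{\rho(t)}-L_{j(t)}.
$$
This depends on $t$ only through $\rho(t)$. By (8), the equations defining $\ell_T$ are
$$
\sum_{u\in M(t)}q_t(u)=-|M(t)|E(t)\qquad(t\in T). \tag{10}
$$

**Lemma 5.** *Let $K\in T\cup\{V\}$ have root $a$ in $T$, and put $j=j(K)$. Then:*

1. *$p_u=O(L_j)$ for $u\in N(K)\cup\{\rho(K),a\}$;*
2. *$q_K(u)=O(E(K))$ for $u\in N^-(K)$.*

*Proof.* We use induction from larger tubes to smaller ones. At each step we leave the estimate for $p_a$ until last. For $K=V$, the other assertions hold because $p_o=0$ and $N(V)=\emptyset$.

Otherwise, let $K^+$ be the parent of $K$ in $T\cup\{V\}$, and let $b$ be its root. By (2) and induction, $p_u=O(L_{j(K^+)})$ on $N(K)$.

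If $\rho(K)\ne\rho(K^+)$, then $j(K^+)\le j-1$. Equation (10) for $K$ gives
$$
p_{\rho(K)}=-L_j+E(K)+O(L_{j-1}).
$$
The estimate for $p_{\rho(K)}$ and assertion 2 follow from (9).

If $\rho(K)=\rho(K^+)$, the estimate for $p_{\rho(K)}$ is already known. By (7), (9) and induction, assertion 2 holds for all $u\ne b$. Equation (10) for $K$ then gives it for $u=b$.

Finally, suppose $a\ne\rho(K)$, and let $C$ be the child of $K$ containing $\rho(K)$. By (7), $a\in M(C)\subseteq N(K)\cup\{a\}$. Equation (10) for $C$ gives $p_a=O(L_j)$. ∎

*Proof of Proposition 4.* Let $T'$ be obtained from $T$ by exchanging $t$ for $t'$. Let $K$ be the parent of $t$, and let $a$ and $b$ be the roots of $t$ and $K$ in $T$. By the description of flips in [MP, §2.2]:

- $t$ is the component of $K\setminus\{b\}$ containing $a$;
- $t'$ is the component of $K\setminus\{a\}$ containing $b$;
- $K=t\cup t'$.

Every component of $K\setminus\{a,b\}$ is a child of $t$ or of $K$, so it belongs to $T$.

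Interchanging $T$ and $T'$ if necessary, assume $\rho(K)\in t$. Put $j=j(K)=j(t)$ and $j'=j(t')$. Lemma 5 for $K$ and $t$ gives
$$
p_u=O(L_j)\qquad\text{for }u\in U:=N(K)\cup\{a,b\}.
$$
The set $U$ contains $M(t')$, and it contains $M(C)$ for each component $C$ of $K\setminus\{a,b\}$. By Lemma 1 and (8), we must prove that
$$
H:=\sum_{u\in M(t')}q_{t'}(u)<-|M(t')|E(t'). \tag{11}
$$

*Case 1: $\rho(t')=b$.* Since $b\notin t$, we have $b\ne\rho(K)$, so $j'>j$. Thus $H=-|M(t')|L_{j'}+O(L_j)$. As $E(t')\le L_{j'}/R$, inequality (11) holds for large $R$.

In the remaining cases, $\rho(t')$ lies in a component $C$ of $K\setminus\{a,b\}$. Then $C\subsetneq t'$ and $\rho(C)=\rho(t')$, so $E(t')\le E(C)/R$. It therefore suffices to show that
$$
H\le-E(C)+O(E(C)/R).
$$

*Case 2: $\rho(t')\ne b$ and $\rho(t')\ne\rho(K)$.* Again $j'>j$. Equation (10) for $C$ gives
$$
p_{\rho(t')}=-L_{j'}+E(C)+O(L_j).
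$$
Hence $H=-|M(t')|E(C)+O(L_j)$, and $L_j\le E(C)/R$ by (9).

*Case 3: $\rho(t')=\rho(K)$.* Now $C$ is a child of $t$, and $q_K,q_t,q_{t'},q_C$ are the same function $q$. By Lemma 5 and (9),
$$
q(u)=O(E(C)/R)\qquad\text{for }u\in N^-(K)\cup N^-(t).
$$
By (7),
$$
a\in M(C)\subseteq N^-(t)\cup\{a\},\qquad a\in M(t')\subseteq N^-(K)\cup\{a\}.
$$
Equation (10) for $C$ therefore gives $q(a)=-|M(C)|E(C)+O(E(C)/R)$. Since $H=q(a)+O(E(C)/R)$, the required estimate follows.

There are finitely many flips, so one large $R$ works for all of them. ∎

## 5. Nonpolytopal denominator fans

### 5.1. The cones form a fan

Fu and Geng proved that, in finite type and for any initial seed, distinct cluster monomials have distinct denominator vectors [FG, Theorem 1.2]. Yurikusa obtained the type $D$ case independently [Y].

Consider the map $\Phi$ from the cone over the cluster complex to $\mathbb R^n$ that extends denominator vectors linearly on each cone. Their theorem says that $\Phi$ is injective on integer points, hence on rational points. For two cones $\sigma,\sigma'$, the solutions of $\Phi(u)=\Phi(u')$ in $\sigma\times\sigma'$ form a rational polyhedral cone, in which rational points are dense. So $\Phi$ is injective.

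The cluster complex is an $(n-1)$-sphere [CFZ]. Thus $\Phi$ induces a continuous injection $S^{n-1}\to S^{n-1}$, which is onto by invariance of domain. The denominator fan is therefore a complete simplicial fan realizing the cluster complex.

### 5.2. The arcs we need

We use the following facts from [FST, Theorems 7.11 and 8.6]. Cluster variables of type $D_n$ correspond to tagged arcs of the once-punctured $n$-gon, and clusters correspond to tagged triangulations. Denominator entries are intersection numbers with the initial arcs. For distinct arcs this is the ordinary crossing number, except that two radii with different tags and different boundary endpoints have intersection number $1$.

Let the initial triangulation have $k\ge2$ plain radii, ending at $P_1,\dots,P_k$ in counterclockwise order, with indices modulo $k$. Consider the triangle between the radii to $P_i$ and $P_{i+1}$. If its third side is not on the boundary, call that side $\beta_i$, and let $Q_i$ be the third vertex of the triangle beyond $\beta_i$. The radius to $P_i$ is flanked exactly when both $Q_{i-1}$ and $Q_i$ exist.

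Let $\Omega$ be the set of all these $P$-points and $Q$-points. Let $\mathbf a_i$ be the basis vector of the radius to $P_i$, and put $\mathbf a=\sum_i\mathbf a_i$. Let $\mathbf b(Q_i)$ be the basis vector of $\beta_i$, and put $\mathbf b(P_i)=0$.

For distinct $x,y\in\Omega$, let $\mathbf a(x,y)$ be the sum of the $\mathbf a_i$ with $P_i$ strictly inside the counterclockwise boundary interval from $x$ to $y$. Call the ordered pair $(x,y)$ *long* if there is such a $P_i$, and *short* otherwise. A pair of distinct $Q$-points is always long.

For a long pair, let $\gamma_{xy}$ be the arc homotopic to that boundary interval. Let $r_x$ be the notched radius to $x$. Counting intersections gives
$$
\begin{gathered}
\mathbf d(r_{P_i})=\mathbf a-\mathbf a_i,\qquad \mathbf d(r_{Q_i})=\mathbf a+\mathbf b(Q_i),\\
\mathbf d(\gamma_{xy})=\mathbf a(x,y)+\mathbf b(x)+\mathbf b(y).
\end{gathered}\tag{12}
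$$

For $Z\subseteq\Omega$ with $|Z|\ge2$, a *gap* is an ordered pair of counterclockwise consecutive points of $Z$. The set
$$
\sigma(Z)=\{r_x:x\in Z\}\cup\{\gamma_{xy}:(x,y)\text{ is a long gap of }Z\}
$$
consists of pairwise compatible arcs.

### 5.3. One equation at the puncture

Assume that $h$ satisfies (1) for the denominator fan. Define affine functions of a real variable $\lambda$ by
$$
A_x(\lambda)=\begin{cases}\lambda-h(r_x)&x\text{ a $P$-point},\\0&x\text{ a $Q$-point},\end{cases}
\qquad
B_x(\lambda)=\begin{cases}0&x\text{ a $P$-point},\\h(r_x)-\lambda&x\text{ a $Q$-point},\end{cases}
$$
$$
C_{xy}(\lambda)=\begin{cases}h(\gamma_{xy})-B_x(\lambda)-B_y(\lambda)&(x,y)\text{ long},\\0&(x,y)\text{ short},\end{cases}
$$
and
$$
W_Z(\lambda)=\sum_{x\in Z}A_x(\lambda)+\sum_{(x,y)\text{ a gap of }Z}C_{xy}(\lambda)-\lambda.
$$
The slope of $W_Z$ is
$$
\#\{P\text{-points of }Z\}+\#\{Q\text{-ends of long gaps of }Z\}-1, \tag{13}
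$$
where the ends of different gaps are counted separately.

This slope is positive. That is clear if $Z$ has at least two $P$-points. If it has exactly one, there is a long gap, and that gap has a $Q$-end. If it has none, all gaps are long. Hence $W_Z$ has a unique root $\tau(Z)$.

Suppose that a linear form $\ell$ satisfies $\ell(\mathbf d(s))=h(s)$ for all $s\in\sigma(Z)$, and put $\lambda=\ell(\mathbf a)$. For $x\in Z$ and for gaps $(x,y)$, equations (12) give
$$
\ell(\mathbf b(x))=B_x(\lambda),\qquad \ell(\mathbf a(x,y))=C_{xy}(\lambda),\qquad \ell(\mathbf a_i)=A_{P_i}(\lambda)\ \text{ if }P_i\in Z. \tag{14}
$$
Each $P_i$ lies either in $Z$ or inside exactly one gap. Summing yields $W_Z(\lambda)=0$, so
$$
\ell(\mathbf a)=\tau(Z). \tag{15}
$$

Now insert a point $y\in\Omega\setminus Z$ into a gap $(x,z)$ of $Z$. The difference
$$
g_{xyz}:=W_Z-W_{Z\cup\{y\}}=C_{xz}-C_{xy}-C_{yz}-A_y
$$
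depends only on $x,y,z$, and not on the rest of $Z$.

**Lemma 6.**

1. *We have $g_{xyz}(\tau(Z\cup\{y\}))\ge0$, strictly if $(x,z)$ is long. Consequently $\tau$ is nondecreasing under inclusion.*
2. *If $y$ is a $Q$-point, then $g_{xyz}$ is nonincreasing.*
3. *If $(x,y,z)=(Q_{i-1},P_i,Q_i)$, then $g_{xyz}(\lambda)=\lambda-\theta_i$ for a constant $\theta_i$, and*
$$
\theta_i<\tau(\{Q_{i-1},P_i,Q_i\}).
$$

*Proof.* (1) If $(x,z)$ is short, then $y$ is a $Q$-point and both new gaps are short. So $g_{xyz}=0$.

If $(x,z)$ is long, choose a cluster $\sigma\supseteq\sigma(Z\cup\{y\})$ and put $\lambda=\tau(Z\cup\{y\})$. By (12), (14) and (15),
$$
\ell_\sigma(\mathbf d(\gamma_{xz}))=(B_x+B_z+C_{xy}+C_{yz}+A_y)(\lambda)=h(\gamma_{xz})-g_{xyz}(\lambda).
$$
The arc $\gamma_{xz}$ crosses $r_y$, so it is not in $\sigma$. Inequality (1) gives $g_{xyz}(\lambda)>0$.

In both cases $W_Z(\tau(Z\cup\{y\}))\ge0$. Since $W_Z$ is increasing, $\tau(Z)\le\tau(Z\cup\{y\})$.

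(2) Here $A_y=0$. If $x$ is a $Q$-point, then $(x,y)$ is long, so $x$ contributes $1$ to the slope of $C_{xy}$ and at most $1$ to the slope of $C_{xz}$. The same holds for $z$ with $C_{yz}$. Thus the slope of $C_{xz}$ is at most that of $C_{xy}+C_{yz}$.

(3) Both new gaps are short, $C_{xz}$ has slope $2$, and $A_y$ has slope $1$. So $g_{xyz}$ has slope $1$. The inequality is part 1 applied to $Z=\{Q_{i-1},Q_i\}$. ∎

### 5.4. Proof of Theorem B

Suppose that $h$ satisfies (1), and choose eight flanked radii. List their indices counterclockwise as $i_0,\dots,i_7$, starting with one for which $\theta_i$ is largest. Put
$$
S_i=\{Q_{i-1},P_i,Q_i\},\qquad Z_0=S_{i_0}\cup\{P_{i_4}\},\qquad\tau_0=\tau(Z_0).
$$
By Lemma 6,
$$
\tau_0\ge\tau(S_{i_0})>\theta_{i_0}\ge\theta_{i_s}\qquad(0\le s\le7). \tag{16}
$$
The set $Z_0$ has two $P$-points and two long gaps, each with one $Q$-end. By (13),
$$
W_{Z_0}(\lambda)=3(\lambda-\tau_0). \tag{17}
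$$

Let
$$
X=(S_{i_1}\cup S_{i_2}\cup S_{i_3})\setminus Z_0,\qquad Y=(S_{i_5}\cup S_{i_6}\cup S_{i_7})\setminus Z_0.
$$
The set $X$ lies inside one long gap of $Z_0$, and $Y$ lies inside the other. Their roles are symmetric, so we may assume
$$
\tau_1:=\tau(Z_0\cup X)\le\tau(Z_0\cup Y).
$$

Pass from $Z_0$ to $Z_0\cup X$ by inserting one point at a time. Insert the $Q$-points first, and then $P_{i_1},P_{i_2},P_{i_3}$.

Consider a step that inserts a $Q$-point $y$ into a gap $(x,z)$ of the current set $Z$. Since $Y$ lies in the other long gap of $Z_0$, the pair $(x,z)$ is also a gap of $Z\cup Y$. By Lemma 6(1), the function $g_{xyz}$ is nonnegative at $\tau(Z\cup Y\cup\{y\})$, and
$$
\tau(Z\cup Y\cup\{y\})\ge\tau(Z_0\cup Y)\ge\tau_1.
$$
Lemma 6(2) now gives $g_{xyz}(\tau_1)\ge0$.

Each of the last three steps inserts some $P_i$ into the gap $(Q_{i-1},Q_i)$, so its difference is $\lambda-\theta_i$. Add all the differences at $\lambda=\tau_1$. Using $W_{Z_0\cup X}(\tau_1)=0$, then (17) and (16), we get
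$$
3(\tau_1-\tau_0)=W_{Z_0}(\tau_1)-W_{Z_0\cup X}(\tau_1)\ \ge\ \sum_{s=1}^3(\tau_1-\theta_{i_s})\ >\ 3(\tau_1-\tau_0).
$$
This is a contradiction. By Lemma 1, the fan is not polytopal.

For $n\ge16$, choose eight pairwise nonconsecutive boundary points. Draw the plain radii to them and the eight arcs joining consecutive chosen points, and complete this to a triangulation. All eight radii are flanked. ∎

**Remark.** I do not claim that $16$ is the smallest rank of a counterexample. This paper does not decide polytopality for type $D$ seeds with fewer than eight flanked radii, or for cyclic seeds of types $E_6,E_7,E_8,F_4$.
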